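\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\Sm}{\mathcal S}
\newcommand{\LC}{\mathcal L}
\title[The noise threshold for entropy concavity]{The exact noise threshold for entropy concavity near the Gaussian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential entropy, log-concave densities, weighted sums, Gaussian smoothing, Hermite functions}
\begin{document}
\begin{abstract}
Ball, Nayar, and Tkocz conjectured that $h(\sqrt tX+\sqrt{1-t}Y)$ is concave in $t$ when $X,Y$ are independent copies of a log-concave variable. Luo found symmetric counterexamples that approach the Gaussian and survive the smoothing $X\mapsto\sqrt qX+\sqrt{1-q}G$ for $q>4/7$, and left the range $q\le4/7$ open. We prove that $4/7$ is the exact threshold near the Gaussian.
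\textbf{For $0<q\le4/7$, concavity holds for every standardized symmetric log-concave density in one fixed total variation neighborhood of the Gaussian.}
No smoothness and no bound on the density ratio are assumed. Symmetry can be weakened to a vanishing third moment, and without that condition equal weights still maximize the entropy.
\textbf{For $4/7<q\le1$, equal weights are a strict local minimum of the entropy for symmetric densities arbitrarily close to the Gaussian.}
These results answer two problems of Luo. They also show that, over all log-concave laws, equal weights minimize the entropy deficit up to a constant factor if and only if $q\le4/7$. Concavity far from the Gaussian throughout $q\le4/7$ remains open.
\end{abstract}
\maketitle

\section{Introduction and main theorems}
Let $\LC$ be the class of log-concave densities on $\mathbb R$ with mean zero and variance one. Let $G$ be a standard Gaussian variable, with density $\varphi$. For independent $X,Y$ with density $f\in\LC$, put
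\[
 F_f(t)=h(\sqrt tX+\sqrt{1-t}Y),\qquad D_f(t)=h(G)-F_f(t),\qquad 0\le t\le1,
\]
where $h$ is differential entropy. The deficit $D_f(t)$ is the relative entropy of the weighted sum with respect to $\varphi$. We write $\mu_3(f)=\E X^3$, and $\Sm_qf$ for the density of $\sqrt qX+\sqrt{1-q}G$ with $G$ independent of $X$.

Ball, Nayar, and Tkocz~\cite[Conjecture 2]{BNT} conjectured that $F_f$ is concave. Luo~\cite[Theorems 1.1 and 1.2]{Luo} disproved this in two ways, both with densities converging to $\varphi$. For every $q>0$ there are asymmetric $f$ for which $F_{\Sm_qf}$ is strictly convex near $t=0$. For every $q>4/7$ there are symmetric $f$ for which $F_{\Sm_qf}$ is not maximal at $t=1/2$. In that work $4/7$ is the limit of a method, and its significance for entropy is left open. We show that symmetric counterexamples cannot approach the Gaussian when $q\le4/7$, even in the sense of weak convergence.

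\subsection{Main theorems}
\begin{theorem}[Concavity: $0<q\le4/7$]\label{thm:main}
There are absolute constants $\delta,c>0$ such that the following hold for every $f\in\LC$ with $0<\int|f-\varphi|\le\delta$ and every $0<q\le4/7$.
\begin{enumerate}
\item[(i)] \textnormal{\bfseries Strict concavity.} If $\mu_3(f)=0$, in particular if $f$ is symmetric, then
\begin{equation}\label{eq:main}
 F_{\Sm_qf}''(t)\le-c\,D_{\Sm_qf}(t)<0
\end{equation}
for all $0<t<1$.
\item[(ii)] \textnormal{\bfseries Optimality of equal weights.} For any value of $\mu_3(f)$, inequality~\eqref{eq:main} holds on $[1/4,3/4]$, and $F_{\Sm_qf}'>0$ on $(0,1/2)$. Hence $t=1/2$ is the unique maximizer.
\end{enumerate}
\end{theorem}
By Luo's theorems, $4/7$ cannot be increased in either part, and the condition on $\mu_3$ cannot be dropped from (i). Our second theorem shows that the midpoint curvature itself can change sign as soon as $q$ exceeds $4/7$.

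\begin{theorem}[Convexity at the midpoint: $4/7<q\le1$]\label{thm:midpoint}
For each $K\ge1$ there are smooth, symmetric, strongly log-concave $f_n\in\LC$ with the following properties. They have the Gaussian moments through order $2K$, the functions $f_n/\varphi-1$ and their derivatives of each order tend to zero uniformly, and for every $4/7<q\le1$,
\[
 F_{\Sm_qf_n}''(1/2)>0\qquad\text{for all sufficiently large }n.
\]
\end{theorem}
The densities here are Luo's, and the curvature assertion is new. Positive midpoint curvature was known for $q>2-\sqrt2$, for a different sequence~\cite[Proposition E.1]{Luo}. Theorem~\ref{thm:main} answers \cite[Problem 10.2]{Luo} negatively, and Theorem~\ref{thm:midpoint} answers \cite[Problem 10.3]{Luo} affirmatively. Section~\ref{sec:consequences} draws consequences for the whole class $\LC$.

\subsection{Related results and the proofs}
For Gaussian scale mixtures, optimality of equal weights is due to Eskenazis, Nayar, and Tkocz~\cite{ENT}, and concavity to Eskenazis and Gavalakis~\cite{EG}. The closest positive result is that of Abu-Ajamieh~\cite[Theorem 8.1]{AA}, who proved concavity for $q\le5/8$ on the one-parameter family $\varphi(1+aH_4)$, $0<a\le10^{-2}$, where $H_4$ is the fourth Hermite polynomial. The same paper has partial results on $F''(0+)$ at $q=1/2$.

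We use the Hermite coordinates of Abbe and Zheng~\cite{AZ}. From~\cite{Luo} we take the splitting of the weighted sum into terms linear and quadratic in $u=f/\varphi-1$, and the scaled Hermite basis adapted to the linear term. The interpolation inequality \cite[Theorem F.1]{Luo} shows that for $q\le4/7$ the quadratic term is the smaller one at the midpoint, provided $u$ is small in $L^2(dx)$. Lemma~\ref{lem:basis} contains a short derivation of the operator bound behind it.

That inequality does not apply under our hypothesis. A log-concave density close to $\varphi$ may have exponential tails, and then even the linear term has infinite Gaussian $L^2$ norm. We therefore truncate at a radius depending on $f$, a device that goes back to Sapogov's work on the stability of Cram\'er's theorem; see~\cite{BCG}. The proof then has three steps. In Section~\ref{sec:coefficients}, log-concavity gives upper bounds for the individual Hermite coefficients and a matching lower bound for the linear term. In Section~\ref{sec:terms}, these bounds control the quadratic term at $q=4/7$, where there is no exponential margin. They also show that the linear term is concentrated on a set where it is uniformly small. In Section~\ref{sec:entropy}, we use this to linearize the logarithm accurately enough to take two derivatives in $t$. Theorem~\ref{thm:midpoint} is proved in Section~\ref{sec:midpoint} by locating the zeros of a Bargmann transform.

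\section{Smoothing in scaled Hermite bases}
The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\varphi\,dx)$, and $\|\cdot\|_{dx}$ to $L^2(dx)$. Positive constants $c,C$ are absolute unless stated otherwise, and $\asymp$ means comparability up to such constants. Let $H_k$ be the probabilists' Hermite polynomials, and let $g[k]=\langle g,H_k\rangle/\sqrt{k!}$. The operators
\[
 P_\sigma g(x)=\E g(\sqrt\sigma x+\sqrt{1-\sigma}G),\qquad \N=-\partial_x^2+x\partial_x
\]
multiply $g[k]$ by $\sigma^{k/2}$ and by $k$, respectively. Each $P_\sigma$ contracts both $\|\cdot\|$ and $\|\cdot\|_\infty$.

For $1/4\le a\le3$, define the orthonormal basis $(e_{k,a})_{k\ge0}$ of $L^2(dx)$ by
\begin{equation}\label{eq:generating}
 \sum_{k\ge0}e_{k,a}(x)\frac{z^k}{\sqrt{k!}}
 =(a/\pi)^{1/4}\exp\bigl(-ax^2/2+\sqrt{2a}\,xz-z^2/2\bigr).
\end{equation}
The function $e_{k,a}$ is an eigenfunction of $\mathcal H_a=(-\partial_x^2+a^2x^2)/(2a)$ with eigenvalue $k+1/2$, and $e_{k,1/2}=\sqrt\varphi H_k/\sqrt{k!}$. Mehler's formula~\cite[Eq.~18.18.28]{DLMF} gives
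\begin{equation}\label{eq:mehler}
 \sum_{k\ge0}e^{-2\theta k}e_{k,a}(x)^2\le C\theta^{-1/2}e^{-ax^2\tanh\theta},\qquad0<\theta\le1.
\end{equation}

\begin{lemma}\label{lem:basis}
Let $1\le a\le5/4$ and $2/7\le\sigma\le1$ satisfy $a^2(1-\sigma^2)\le1$. Put
\[
 \omega=a(1-\sigma),\qquad \tau=\frac{1-\omega}{1+\omega},\qquad\alpha=\frac{a\sigma}{1-\omega^2}.
\]
Then, for $g=\sum g_ke_{k,a}\in L^2(dx)$ and $j=0,1,2$,
\begin{gather}
 e^{-\alpha\omega x^2/2}P_\sigma g=\frac{(a/\alpha)^{1/4}}{\sqrt{1+\omega}}\sum_k\tau^{k/2}g_ke_{k,\alpha},\label{eq:diagonal}\\
 \|(1+\N)^jP_\sigma g\|^2\le C\sum_k(1+k)^{2j}\tau^kg_k^2.\label{eq:sobolev}
\end{gather}
If $a^2(1-\sigma^2)=1$, then $\alpha\omega=1/2$ and the two sides of~\eqref{eq:sobolev} are comparable.
\end{lemma}
\begin{proof}
A Gaussian integration shows that $P_\sigma$ maps the exponential in~\eqref{eq:generating} to
\[
 (1+\omega)^{-1/2}\exp\bigl(-\alpha(1-\omega)x^2/2+\sqrt{2\alpha\tau}\,xz-\tau z^2/2\bigr).
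\]
This gives~\eqref{eq:diagonal}. The condition $a^2(1-\sigma^2)\le1$ is equivalent to $\alpha\omega\le1/2$, with the same equality case.

It suffices to prove the norm estimates for finite sums. Multiplication by $x$ and differentiation map $e_{k,\alpha}$ to combinations of $e_{k\pm1,\alpha}$ with coefficients $O(\sqrt{k+1})$. Hence $\|\mathcal QU\|_{dx}\le C\|\mathcal H_\alpha^jU\|_{dx}$ for every polynomial $\mathcal Q$ of degree $2j$ in $x,\partial_x$ with bounded coefficients. Take $U$ to be the left side of~\eqref{eq:diagonal} and $\mathcal Q=e^{-\alpha\omega x^2/2}(1+\N)^je^{\alpha\omega x^2/2}$. Since $\varphi\le e^{-\alpha\omega x^2}$, we obtain~\eqref{eq:sobolev}. In the equality case $\mathcal Q=(\mathcal H_{1/2}+1/2)^j$, and exchanging the scales $\alpha$ and $1/2$ gives the reverse bound.
\end{proof}

The threshold comes from one identity. At the scale $a=7/(3\sqrt5)$, which is the equality case for $\sigma=2/7$, the function $\tau=\tau(\sigma)$ satisfies
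\begin{equation}\label{eq:critical}
 \tau(4/7)=v,\qquad\tau(2/7)=v^2,\qquad v:=\frac{3-\sqrt5}2.
\end{equation}

Next fix $0<q\le1$, let $G_1,G_2,G_3$ be independent standard Gaussians, and set
\begin{align*}
 L_t(g)&=P_{qt}g+P_{q(1-t)}g,\\
 M_t(g,\tilde g)(z)&=\E\bigl[g(G_1)\tilde g(G_2)\bigm|\sqrt{qt}\,G_1+\sqrt{q(1-t)}\,G_2+\sqrt{1-q}\,G_3=z\bigr].
\end{align*}
Two inputs $\varphi(1+g)$ give the smoothed weighted sum the density $\varphi(1+L_t(g)+M_t(g,g))$. Write $b_k=q^{k/2}g[k]$ and $\tilde b_k=q^{k/2}\tilde g[k]$. The Hermite generating function gives
\begin{equation}\label{eq:coefficients}
 L_t(g)[n]=w_n(t)b_n,\qquad M_t(g,\tilde g)[n]=\sum_{k+l=n}\pi_{kl}(t)b_k\tilde b_l,
\end{equation}
where $w_n(t)=t^{n/2}+(1-t)^{n/2}$ and $\pi_{kl}(t)=\bigl(\binom{k+l}kt^k(1-t)^l\bigr)^{1/2}$.

\begin{lemma}\label{lem:derivatives}
Let $j\in\{0,1,2\}$ and $0<t\le1/2$. If $t\ge1/4$, or if $b_k=0$ for all $k<2j$, then
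\[
 |\partial_t^jL_t(g)[n]|\le Cn^j(1-t)^{n/2}|b_n|,\qquad
 |\partial_t^jM_t(g,\tilde g)[n]|^2\le Cn^{2j}\sum_{k+l=n}b_k^2\tilde b_l^2.
\]
\end{lemma}
\begin{proof}
The first bound follows by differentiating $w_n$. For the second, note that $|\pi_{kl}^{(j)}|\le(k/t+2n)^j\pi_{kl}$ and that the $\pi_{kl}^2$ with $k+l=n$ are binomial probabilities. If $t\ge1/4$, then $k/t\le4n$. If $k\ge2j$, then $k^{2j}\le Ck(k-1)\cdots(k-2j+1)$, and this falling factorial has binomial mean at most $(nt)^{2j}$. In either case the sum of $|\pi_{kl}^{(j)}|^2$ over the relevant indices is at most $Cn^{2j}$. Now apply Cauchy--Schwarz.
\end{proof}

\section{Truncation of a log-concave density}\label{sec:truncation}
For $0<q\le4/7$ we have $\Sm_qf=\Sm_{4/7}(\Sm_{7q/4}f)$. The map $\Sm_{7q/4}$ is injective, preserves $\LC$ and the condition $\mu_3=0$, and does not increase the $L^1$ distance to $\varphi$. It is therefore enough to prove Theorem~\ref{thm:main} at the threshold.

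In Sections~\ref{sec:truncation}--\ref{sec:entropy} we fix $q=4/7$ and $f\in\LC$ with $0<\int|f-\varphi|\le\delta$, where $\delta$ is sufficiently small. The notation $o(\cdot)$ refers to $\delta\to0$ and is uniform in $f$ and in all other parameters.

Put $\psi=\log(f/\varphi)$ and
\[
 R=\sup\{r:|\psi|\le1\text{ on }[-r,r]\}.
\]
If this supremum is infinite, we call $f$ \emph{exceptional} and instead take a finite $R\ge1/\delta$, to be chosen in Lemma~\ref{lem:lower}. Concave functions that converge almost everywhere to $\log\varphi$ converge locally uniformly. A subsequence argument therefore gives $1/R=o(1)$.

\begin{lemma}\label{lem:shape}
With $d=(|x|-R)_+$, we have
\begin{equation}\label{eq:growth}
 f(x)/\varphi(x)\le\exp(1+5d/2+d^2/2).
\end{equation}
The variation of $f/\varphi$ on each unit interval in $[-R-4,R+4]$ is at most $C$. If $f$ is not exceptional, there is an interval $J\subset\{R-1\le|x|\le R+1\}$ of length $1/10$ on which $f/\varphi-1$ has constant sign and modulus at least $1/3$.
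\end{lemma}
\begin{proof}
The function $y\mapsto\psi(x+y)-y^2/2$ is concave. If $1\le x<R+1$ and $\psi(x)\le1$, its increment over $[-1,0]$ is at most $5/2$. Hence
\begin{equation}\label{eq:semiconcave}
 \psi(x+y)\le\psi(x)+5y/2+y^2/2,\qquad y\ge0.
\end{equation}
Letting $x\uparrow R$ and reflecting proves~\eqref{eq:growth}. On each of the stated unit intervals, $(f/\varphi)(x+y)$ is $e^{y^2/2}$ times a bounded unimodal function of $y$. This bounds the variation.

If $f$ is not exceptional, then after reflection there is $x_0\in[R,R+1/2)$ with $|\psi(x_0)|>1$. If $\psi(x_0)<-1$, then \eqref{eq:semiconcave} gives $\psi\le-1/2$ on $[x_0,x_0+1/10]$. If $\psi(x_0)>1$, it forces $\psi\ge1/2$ on $[x_0-1/10,x_0]$.
\end{proof}

Define
\[
 u=(f/\varphi-1)\mathbf 1_{[-2R,2R]}+\chi\mathbf 1_{[-1,1]},\qquad f^\sharp=f-\varphi(1+u),
\]
where $\chi$ is the polynomial of degree at most three for which the moments of $f^\sharp$ of orders $0,\dots,3$ vanish. Its coefficients are fixed linear combinations of the corresponding moments of $(f-\varphi)\mathbf 1_{|x|>2R}$. By~\eqref{eq:growth}, $f(x)\le\varphi(R)e^{1-(R-5/2)d}$ for $|x|\ge R$. Consequently
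\begin{equation}\label{eq:tail}
 \int(1+|x|)^6f\le C,\qquad
 \max_{[-1,1]}|\chi|+\int(1+|x|)^6|f^\sharp|\le\varepsilon:=e^{-7R^2/5}.
\end{equation}
Moreover $u[0]=u[1]=u[2]=0$, and $u[3]=0$ if $\mu_3(f)=0$.

Let $p_t$ be the density of $\sqrt{qt}\,X+\sqrt{q(1-t)}\,Y+\sqrt{1-q}\,G$. Write $L_t=L_t(u)$ and $M_t=M_t(u,u)$, and define $E_t$ by
\begin{equation}\label{eq:decomposition}
 p_t=\varphi(1+L_t+M_t+E_t).
\end{equation}
A pair $(j,t)\in\{0,1,2\}\times(0,1/2]$ is called \emph{admissible} if $j\le1$, or $t\ge1/4$, or $\mu_3(f)=0$. Lemma~\ref{lem:derivatives} applies to $u$ at every admissible pair.

\begin{lemma}\label{lem:remainder}
For admissible $(j,t)$, we have $\int(1+z^2)|\partial_t^jE_t(z)|\varphi(z)\,dz\le C\varepsilon$.
\end{lemma}
\begin{proof}
Let $\gamma$ be the density of $\sqrt{1-q}\,G$. Then $\varphi E_t=Q(\sqrt t)$, where
\begin{multline*}
 Q(r)(z)=\iint\gamma\bigl(z-\sqrt q\,rx-\sqrt{q(1-r^2)}\,y\bigr)\\
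 \times\bigl\{f(x)f^\sharp(y)+f^\sharp(x)(f-f^\sharp)(y)\bigr\}\,dx\,dy.
\end{multline*}
For $r^2\le1/2$ and $i\le4$, the $i$th $r$-derivative of the kernel has norm at most $C(1+|x|+|y|)^{6}$ in $L^1((1+z^2)dz)$. By~\eqref{eq:tail}, $Q^{(i)}(r)=O(\varepsilon)$ in that space. At $r=0$, this derivative of the kernel is a polynomial in $x$ of degree at most $i$ and of the parity of $i$. Hence $Q'(0)=0$, and $Q'''(0)=0$ when $\mu_3(f)=0$. The claim follows from the identities, at $r=\sqrt t$,
\[
 \varphi\,\partial_tE_t=\frac{Q'(r)}{2r},\qquad
 \varphi\,\partial_t^2E_t=\frac1{4r^3}\int_0^r\rho\,Q'''(\rho)\,d\rho.\qedhere
\]
\end{proof}

\section{Hermite coefficients of the truncated perturbation}\label{sec:coefficients}
The function $u$ can be exponentially large in $L^2(dx)$, so we estimate its coefficients one at a time. For $2/7\le s\le4/7$, put
\[
 a=\frac1{\sqrt{1-s^2}},\quad\omega=\sqrt{\frac{1-s}{1+s}},\quad\lambda=\frac{1-\omega}{1+\omega},\quad
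 n_*=\frac a2(R+3)^2,\quad u_k=\int ue_{k,a}\,dx.
\]
This is the equality case of Lemma~\ref{lem:basis}, with $\sigma=s$ and $\tau=\lambda$. On the whole range of $s$,
\begin{equation}\label{eq:ranges}
 7/(3\sqrt5)\le a<5/4,\qquad\omega^2\ge3/11,\qquad e^{-2}<\lambda<1/3.
\end{equation}

\begin{lemma}\label{lem:upper}
For all $k\ge0$,
\[
 |u_k|\le C\bigl((k+1)^{-1/5}+R^{-1}\bigr)e^{\frac25(k-n_*)_+}.
\]
\end{lemma}
\begin{proof}
Split $u=u^{\rm in}+u^{\rm out}$, where $u^{\rm in}=u\mathbf 1_{|x|\le R+4}$. For $z=\xi+i\eta$, formula~\eqref{eq:generating} gives
\[
 e^{-|z|^2/2}\Bigl|\sum_ku_k^{\rm in}\frac{z^k}{\sqrt{k!}}\Bigr|
 =(a/\pi)^{1/4}\Bigl|\int u^{\rm in}(x)e^{-(\sqrt{a/2}\,x-\xi)^2}e^{i\sqrt{2a}\,\eta x}\,dx\Bigr|
 \le\frac C{1+|\eta|}.
\]
The last step holds because the function multiplying $e^{i\sqrt{2a}\eta x}$ has bounded $L^1$ norm and bounded total variation, by Lemma~\ref{lem:shape}. In particular $|u_0^{\rm in}|\le C$. For $k\ge1$, Cauchy's formula on $|z|=\sqrt k$ and Stirling's formula give
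\[
 |u_k^{\rm in}|\le Ck^{1/4}\int_0^{2\pi}\frac{d\theta}{1+\sqrt k|\sin\theta|}\le Ck^{-1/4}\log(k+1).
\]

For the outer part, put $\rho=R+3$. On the support of $u^{\rm out}$ write $|x|=\rho+d=\rho(1+y)$, so that $d\ge1$ and $y\le1$. By~\eqref{eq:growth}, $|u(x)|\le Ce^{Cd+d^2/2}$. Choose $\theta=\frac25\sqrt y$. Since $\tanh\theta\ge\theta-\theta^3/3$ and $\sqrt y\le\frac35+\frac25y$,
\[
 (1+y)^2\tanh\theta-\theta\ge\tfrac25y^{3/2}\bigl(2+y-\tfrac{16}{75}\bigr)\ge y^2+\tfrac1{10}y^{3/2}.
\]
Keep only the $k$th term in~\eqref{eq:mehler}, and use $k\theta\le\frac a2\rho^2\theta+\frac25(k-n_*)_+$ and $a\ge1$. This yields
\[
 |e_{k,a}(x)|\le C\rho^{1/8}\exp\bigl(\tfrac25(k-n_*)_+-\tfrac12d^2-\tfrac1{20}\sqrt\rho\,d^{3/2}\bigr).
\]
The terms $d^2/2$ cancel in the product with $|u|$. Integrating over $d\ge1$ gives
\begin{equation}\label{eq:outer}
 |u_k^{\rm out}|\le Ce^{-c\sqrt R}e^{\frac25(k-n_*)_+},
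\end{equation}
which completes the proof.
\end{proof}

Define the real number $\nu=\nu(s)$ by
\[
 \lambda^\nu=\sum_k\lambda^ku_k^2.
\]
Then $1/\nu=o(1)$ and $\nu>0$. Indeed, $e_{k,a}/\varphi$ is bounded for each $k$, so $|u_k|\le C_k\int|u|\varphi=o(1)$, and Lemma~\ref{lem:upper} dominates the series by $C\sum(e^{4/5}/3)^k$. The next lemma shows that $\nu$ lies below the index at which the bound of Lemma~\ref{lem:upper} starts to grow.

\begin{lemma}\label{lem:lower}
We have $\nu\le n_*-R/2$ for all $2/7\le s\le4/7$, provided $R$ is chosen large enough when $f$ is exceptional.
\end{lemma}
\begin{proof}
If $f$ is exceptional, then $u\to f/\varphi-1\ne0$ in $L^2(\varphi)$ as $R\to\infty$. Since $\lambda^\nu\asymp\|P_su\|^2\ge\|P_{2/7}u\|^2$, the number $\nu$ stays bounded uniformly in $s$. Every sufficiently large $R$ therefore works.

Otherwise let $x_*$ be the midpoint of the interval $J$ in Lemma~\ref{lem:shape}. Fix a nonnegative $w_0\in C_c^\infty(-1,1)$ with $\|w_0\|_{dx}=1$, and put $w(x)=R^{1/6}w_0(R^{1/3}(x-x_*))$. Then $w$ is supported in $J$, and $|\int u^{\rm in}w\,dx|\ge cR^{-1/6}$. In the variable $y=R^{1/3}(x-x_*)$,
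\[
 \mathcal H_a-\frac a2x_*^2=-\frac{R^{2/3}}{2a}\partial_y^2+ax_*R^{-1/3}y+\frac a2R^{-2/3}y^2.
\]
All coefficients are $O(R^{2/3})$, so $\|(\mathcal H_a-ax_*^2/2)^3w\|_{dx}\le CR^2$.

Let $\Pi$ be the orthogonal projection onto the span of the $e_{k,a}$ with $k\le n_*-R$. For larger $k$ we have $k-ax_*^2/2\ge R$, and hence $\|w-\Pi w\|_{dx}\le C/R$. Since $\|u^{\rm in}\|_{dx}\le C\sqrt R$, estimate~\eqref{eq:outer} gives
\[
 \|\Pi u\|_{dx}\ge cR^{-1/6}-CR^{-1/2}-CRe^{-c\sqrt R}\ge c'R^{-1/6}.
\]
Thus $\lambda^\nu\ge cR^{-1/3}\lambda^{n_*-R}\ge\lambda^{n_*-R/2}$.
\end{proof}

\section{The linear and quadratic terms at the threshold}\label{sec:terms}
For $j\ge0$ put $m_j=m_j(s)=\|\N^jP_su\|$. Since $u[0]=0$, these norms increase with $j$. Lemmas~\ref{lem:basis}, \ref{lem:upper}, and~\ref{lem:lower} give
\begin{equation}\label{eq:m}
 m_j^2\asymp\sum_k(1+k)^{2j}\lambda^ku_k^2\quad(j=0,1,2),\qquad u_k^2\le Ce^{\frac45(k-\nu)_+}.
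\end{equation}
The indices $k>2\nu$ contribute $O(\lambda^\nu)$ to each sum, and $\lambda^\nu\asymp m_0^2$. Therefore
\begin{equation}\label{eq:bernstein}
 m_1\le C\nu m_0,\qquad m_2\le C\nu m_1,\qquad m_1^2\le C\nu m_{1/2}^2.
\end{equation}
The third bound follows from the second and H\"older's inequality $m_1^3\le m_{1/2}^2m_2$. By~\eqref{eq:ranges}, $\lambda^\nu\ge\lambda^{n_*}\ge e^{-\frac54(R+3)^2}$. The truncation error thus satisfies
\begin{equation}\label{eq:epsilon}
 \varepsilon\le\lambda^{11\nu/10}\le Ce^{-c\nu}m_0^2.
\end{equation}

The following lemma is where the value $4/7$ is essential.

\begin{lemma}\label{lem:quadratic}
For $2/7\le s\le4/7$ and $j=0,1,2$, we have $\|\N^jP_{4/7}u\|^2=o(\nu^{2j-1}m_1)$.
\end{lemma}
\begin{proof}
First let $s=2/7$. By~\eqref{eq:critical} and Lemma~\ref{lem:basis}, we have $\lambda=v^2$ and
\begin{equation}\label{eq:quadratic-sum}
 \|\N^jP_{4/7}u\|^2\le C\sum_k(1+k)^{2j}v^ku_k^2.
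\end{equation}
Write $\beta=m_1/\nu=v^\xi$. Since $m_0\asymp v^\nu$ and $m_0\le m_1\le C\nu m_0$, we have $\xi=\nu+O(\log\nu)$. Lemma~\ref{lem:lower} gives $\log\nu=O(\log R)$, and then $\xi\le n_*$.

The small indices satisfy
\[
 \sum_{k\le\nu/2}v^ku_k^2\le v^{-\nu/2}\sum_kv^{2k}u_k^2=v^{3\nu/2}=o(\beta).
\]
For $k>\nu/2$, formula~\eqref{eq:m} with $j=1$ and Lemma~\ref{lem:upper} give, respectively,
\[
 v^ku_k^2\le C\beta v^{\xi-k},\qquad v^ku_k^2\le o(1)\,\beta v^{k-\xi}e^{\frac45(k-\xi)_+}.
\]
For $k>\xi$ use the second bound. For $k\le\xi$ use their geometric mean with weights $2/3$ and $1/3$. Both $ve^{4/5}$ and $v^{1/3}$ are less than $9/10$, so
\[
 v^ku_k^2\le o(1)\,\beta\,(9/10)^{|k-\xi|},\qquad k>\nu/2.
\]
Hence the sum in~\eqref{eq:quadratic-sum} is $o(\nu^{2j}\beta)$, as required.

For general $s$, the case just proved gives
\[
 m_0(2/7)^2\le m_0(s)^2\le\|P_{4/7}u\|^2\le Cm_0(2/7).
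\]
Taking logarithms shows that $\nu(s)\asymp\nu(2/7)$. Since $m_1(s)\ge m_1(2/7)$, the assertion follows.
\end{proof}

To pass from norms to entropy, we need to know that the norm of $P_su$ is carried by a region where $P_su$ is small.

\begin{lemma}\label{lem:localization}
We can write $P_su=A+B$ with $\|A\|_\infty\le Ce^{-c\nu}$ and $\|B\|\le Ce^{-c\nu}m_0$.
\end{lemma}
\begin{proof}
Let $A$ be the restriction of $P_su$ to $\{x^2\le\frac{21}5\omega\nu\}$. By~\eqref{eq:diagonal}, the function $U=\sqrt\varphi\,P_su$ is a bounded multiple of $\sum\lambda^{k/2}u_ke_{k,\alpha}$, where $\alpha=1/(2\omega)$. Hence
\[
 \|U\|_\infty\le\|U\|_{dx}+\|U'\|_{dx}\le Cm_1\le C\nu\lambda^{\nu/2}\le C\nu e^{-\frac{12}{11}\omega\nu}.
\]
Here we used $\frac12\log(1/\lambda)\ge\omega+\omega^3/3\ge\frac{12}{11}\omega$. On the support of $A$ we have $\varphi^{-1/2}\le Ce^{\frac{21}{20}\omega\nu}$. Since $\frac{21}{20}<\frac{12}{11}$, the first bound follows.

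Next, \eqref{eq:m} and $e\lambda<e/3<1$ give $\sum e^{k/5}\lambda^ku_k^2\le Ce^{\nu/5}\lambda^\nu$. By Cauchy--Schwarz and~\eqref{eq:mehler} with $\theta=1/10$,
\[
 U(x)^2\le C\lambda^\nu\exp\bigl(\nu/5-\alpha x^2\tanh\tfrac1{10}\bigr).
\]
On the support of $B$ we have $\alpha x^2\ge\frac{21}{10}\nu$, and $\frac{21}{10}\tanh\frac1{10}>0.209>\frac15$. Integration gives the second bound.
\end{proof}

\section{The first two derivatives of entropy}\label{sec:entropy}
Fix $0<t\le1/2$ and take $s=q(1-t)\in[2/7,4/7]$ in the definitions of $\nu$ and $m_j$. We drop the subscript $t$ and put $\ell=\log(p/\varphi)$. For admissible $(j,t)$ and integers $0\le i\le j$, Lemmas~\ref{lem:derivatives} and~\ref{lem:quadratic} give
\begin{equation}\label{eq:LM}
 \begin{gathered}
 \|\partial_t^jL\|\le Cm_j,\qquad\|\N L\|\le2m_1,\\
 \|\N^{-i}\partial_t^jM\|\le C\|\N^{j-i}P_qu\|\,\|P_qu\|=o(\nu^{j-i-1}m_1).
 \end{gathered}
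\end{equation}
Here $M[0]=0$, so $\N^{-i}$ is defined. The Hermite series can be differentiated termwise because $q^{k/2}u[k]$ decays geometrically.

\begin{lemma}\label{lem:logarithm}
We have $|\ell(z)|\le C(1+z^2)$ and $\|\ell-L\|=o(m_1/\nu)$.
\end{lemma}
\begin{proof}
The density $p$ is log-concave and is a convolution with a Gaussian of variance $3/7$. Hence $-7/3\le(\log p)''\le0$ and $|\ell''|\le4/3$. Also $\|p-\varphi\|_\infty\le C\delta$, so $|\ell|<1/2$ on $[-1,1]$. The first assertion follows. We claim that
\begin{equation}\label{eq:large-log}
 \int_{\{|\ell|>1/2\}}\ell^2\varphi\le C\int_{\{|\ell|\ge1/4\}}\varphi.
\end{equation}
Let $z_0>1$ be the first positive point where $|\ell|=1/2$, if one exists. The bounds on $\ell$ and $\ell''$ on $[z_0-1,z_0]$ give $|\ell'(z_0)|\le C$. Thus $|\ell(z_0+y)-\ell(z_0)|\le C(y+y^2)$ for $y\ge0$. It follows that $\int_{z_0}^\infty\ell^2\varphi\le C\varphi(z_0)/z_0$. It also follows that $|\ell|\ge1/4$ on $[z_0,z_0+c]$, an interval of Gaussian measure at least $c'\varphi(z_0)/z_0$. The same argument on the negative half-line proves~\eqref{eq:large-log}.

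Since $L=(I+P_{t/(1-t)})P_su$, Lemma~\ref{lem:localization} and the contraction property give $L=A+B$ with $\|A\|_\infty\le Ce^{-c\nu}$ and $\|B\|\le Ce^{-c\nu}m_0$. In particular $\|A\|\le Cm_0$. By~\eqref{eq:decomposition}, $e^\ell=1+A+W$ with $W=B+M+E$. Lemma~\ref{lem:remainder}, \eqref{eq:epsilon}, and~\eqref{eq:LM} yield
\[
 \eta^2:=\int\min(W^2,1)\varphi\le C\Bigl(\|B\|^2+\|M\|^2+\int|E|\varphi\Bigr)=o(m_1^2/\nu^2).
\]
Where $|\ell|\le1/2$, we have $|W|\le1$ and $|\ell-A|\le C(A^2+|W|)$. Where $|\ell|>1/2$, we have $|\ell-A|\le2|\ell|$. Finally, $|\ell|\ge1/4$ forces $|W|\ge1/10$, so the right side of~\eqref{eq:large-log} is at most $C\eta^2$. Altogether,
\[
 \|\ell-L\|\le C\bigl(\|A\|_\infty\|A\|+\eta\bigr)+\|B\|=o(m_1/\nu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $D(t)=D_{\Sm_qf}(t)=\int p\ell$. All moments of $f$ are finite. Differentiating the Gaussian kernel therefore shows that $p$, $\partial_tp$, and $\partial_t^2p$ decay faster than any power of $z$, locally uniformly in $t\in(0,1)$. The same holds for $(\partial_tp)^2/p$, by Cauchy--Schwarz. Since $|\ell|\le C(1+z^2)$, we may differentiate under the integral:
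\[
 D'=\int(\partial_tp)\ell,\qquad D''=\int(\partial_t^2p)\ell+\int\frac{(\partial_tp)^2}p\ge\int(\partial_t^2p)\ell.
\]
The decay of $p$ itself is uniform on $[0,1]$, so $D$ is continuous there.

For admissible $(j,t)$ with $j\in\{1,2\}$, Lemma~\ref{lem:remainder} gives
\[
 \int(\partial_t^jp)\ell=\langle\partial_t^jL,L\rangle+\langle\N^{-1}\partial_t^jM,\N L\rangle
 +\langle\partial_t^j(L+M),\ell-L\rangle+O(\varepsilon).
\]
By~\eqref{eq:bernstein} and~\eqref{eq:LM}, $\|\partial_t^j(L+M)\|\le C\nu^{j-1}m_1$. Now \eqref{eq:LM}, Lemma~\ref{lem:logarithm}, and~\eqref{eq:epsilon} bound the last three terms, and
\begin{equation}\label{eq:expansion}
 \int(\partial_t^jp)\ell=\sum_{n\ge3}b_n^2w_n^{(j)}(t)w_n(t)+o(\nu^{j-2}m_1^2).
\end{equation}
Here $b_n=q^{n/2}u[n]$, so that $m_j^2=\sum n^{2j}(1-t)^nb_n^2$.

For $n\ge3$ we have $w_n\ge(1-t)^{n/2}$ and $w_n''\ge\frac{n^2}{12}(1-t)^{n/2}$. Whenever $(2,t)$ is admissible, it follows that
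\[
 D''(t)\ge\bigl(\tfrac1{12}-o(1)\bigr)m_1^2.
\]
Since $\int\varphi\ell\le0$, we also have
\[
 D\le\int(p-\varphi)\ell=\langle L+M,\ell\rangle+O(\varepsilon)\le Cm_1^2.
\]
Moreover $D>0$, because $\|L\|\ge m_0>0$ and $\|\ell-L\|=o(m_0)$ imply $\ell\ne0$. Together with $D(t)=D(1-t)$, this proves~\eqref{eq:main} in both parts of the theorem.

For $t\le1/4$ and $n\ge3$ we have $-w_n'\ge\frac n5(1-t)^{n/2}$. By~\eqref{eq:expansion} and the third bound in~\eqref{eq:bernstein},
\[
 -D'(t)\ge\tfrac15m_{1/2}^2-o(m_1^2/\nu)=\bigl(\tfrac15-o(1)\bigr)m_{1/2}^2>0.
\]
On $[1/4,1/2)$, the inequality $D'<0$ follows from $D''>0$ and $D'(1/2)=0$.
\end{proof}

\section{Midpoint curvature above the threshold}\label{sec:midpoint}
Fix $K\ge1$ and $4/7<q\le1$. Constants may now depend on both, and asymptotic notation refers to even $n\to\infty$. Take $a=7/(3\sqrt5)$, let $\tau(\sigma)$ be as in~\eqref{eq:critical}, and put
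\[
 h_n=\sqrt2(\pi/a)^{1/4}e_{n,a},\qquad\epsilon_n=e^{-\sqrt n},\qquad\kappa=\tau(q)>v.
\]
We use two results of Luo. First, by \cite[Section 4]{Luo}, $\|h_n\|_\infty\le Cn^{1/4}$ and there are even Schwartz functions $\tilde h_n$, independent of $q$, with
\begin{equation}\label{eq:correction}
 \max_{0\le i\le4}\|(\tilde h_n-h_n)^{(i)}\|_\infty\le Cn^K40^{-n/2}.
\end{equation}
For large $n$ the densities $f_n=\varphi(1+\epsilon_n\tilde h_n)$ have all the properties in Theorem~\ref{thm:midpoint} other than the curvature assertion. Second, by \cite[(6.2)]{Luo}, the function $M=M_{1/2}(h_n,h_n)$ satisfies
\begin{equation}\label{eq:M-lower}
 \|M\|\ge cn^{-2}\kappa^n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:midpoint}]
Two dots denote the second $t$-derivative at $1/2$. Let $\varphi(1+r_t)$ be the density of the smoothed weighted sum for $f_n$. Put $r=r_{1/2}$ and $L=L_{1/2}(h_n)$. The first derivative of $r_t$ vanishes at $1/2$ by symmetry, and $\|r_t\|_\infty\le Cn^{1/4}\epsilon_n$. The $t$-derivatives of $r_t$ grow at most polynomially in space, since $P_q\tilde h_n$ has bounded derivatives. Hence
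\begin{equation}\label{eq:midpoint-log}
 F_{\Sm_qf_n}''(1/2)=-\langle\ddot r,\log(1+r)\rangle
 =-\langle\ddot r,r\rangle+O\bigl(n^{1/4}\epsilon_n\|\ddot r\|\,\|r\|\bigr).
\end{equation}
Lemmas~\ref{lem:basis} and~\ref{lem:derivatives} give
\[
 \|M\|+\|\ddot M\|\le Cn^4\kappa^n,\qquad\|L\|+\|\ddot L\|\le Cn^2\tau(q/2)^{n/2}.
\]
By~\eqref{eq:correction}, replacing $h_n$ with $\tilde h_n$ changes these four functions by $O(n^{K+2}40^{-n/2})$ in norm, and $40^{-1/2}<v$. Also $\tau(q/2)<\kappa^2$: the function $\log(\tau(q)^2/\tau(q/2))$ vanishes at $4/7$ and has derivative at least $4a-9a/4$ on $[4/7,1]$. Thus $\epsilon_n^{-2}r-M$ and $\epsilon_n^{-2}\ddot r-\ddot M$ have norms $O(e^{-cn}\kappa^n)$. With~\eqref{eq:M-lower} and~\eqref{eq:midpoint-log}, this gives
\begin{equation}\label{eq:reduction}
 \epsilon_n^{-4}F_{\Sm_qf_n}''(1/2)=-\langle\ddot M,M\rangle+o(\|M\|^2).
\end{equation}

The Bargmann transform~\cite{Bar}
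\[
 \mathcal Bg(z)=\sum_kg[k]\frac{z^k}{\sqrt{k!}}=\int g(x)e^{zx-z^2/2}\varphi(x)\,dx
\]
is an isometry from $L^2(\varphi)$ into $L^2(\mathbb C,\pi^{-1}e^{-|z|^2}dA)$, and $|\mathcal Bg(z)|\le\|g\|e^{|z|^2/2}$. Applying it to~\eqref{eq:generating} shows that $\Phi(w):=\mathcal Bh_n(w)$ is a multiple of $e^{-aw^2/(2+2a)}H_n\bigl(iw\sqrt{2a/(a^2-1)}\bigr)$. The zeros of $H_n$ lie in $[-2\sqrt n,2\sqrt n]$, so
\[
 \Phi(w)=c_ne^{-aw^2/(2+2a)}\prod_{k=1}^{n/2}(w^2+y_k^2),\qquad0<y_k^2\le\frac{2(a^2-1)}an<\frac7{40}n.
\]
By~\eqref{eq:coefficients}, the transform of $M_t(h_n,h_n)$ is $\Phi(\sqrt{qt}\,z)\Phi(\sqrt{q(1-t)}\,z)$. Put $w=\sqrt{q/2}\,z$. The exponential factor of this product does not depend on $t$, and its $k$th pair of polynomial factors equals $(w^2+y_k^2)^2-4(t-\frac12)^2w^4$. Therefore
\[
 \mathcal B\ddot M=-8\,\mathcal BM\sum_{k=1}^{n/2}(1+y_k^2/w^2)^{-2}.
\]
If $|\zeta|\le1/2$, then $\operatorname{Re}(1+\zeta)^{-2}\ge2/9$. Hence
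\[
 -\operatorname{Re}\bigl(\mathcal B\ddot M\,\overline{\mathcal BM}\bigr)\ge\tfrac89n|\mathcal BM|^2\qquad\text{for }|w|^2\ge\tfrac7{20}n.
\]
On the remaining disc, use $|\Phi(w)|\le\|P_{2/7}h_n\|e^{7|w|^2/4}\le Cv^ne^{7|w|^2/4}$ and $|z|^2\ge2|w|^2$ to obtain
\[
 |\mathcal BM(z)|^2e^{-|z|^2}\le Cv^{4n}e^{5|w|^2}\le C\kappa^{2n}(v^2e^{7/4})^n.
\]
Since $v^2e^{7/4}<0.85$, this disc contributes $O(e^{-cn}\kappa^{2n})$ to $\|M\|^2$. By Cauchy--Schwarz, the same is true of its contribution to $\langle\ddot M,M\rangle$. Thus $-\langle\ddot M,M\rangle\ge(\frac89-o(1))n\|M\|^2$, and \eqref{eq:reduction} is positive for large $n$. Reindexing the sequence completes the proof.
\end{proof}

\section{Consequences for log-concave densities}\label{sec:consequences}
We use the fact that log-concave densities converging weakly to $\varphi$ converge in $L^1$~\cite[Proposition 2]{CS}. Condition (d) below describes the threshold without any assumption of symmetry or of closeness to the Gaussian.

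\begin{corollary}\label{cor:equivalence}
For $0<q\le1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $q\le4/7$.
\item[(b)] $F_{\Sm_qf}$ is concave for all symmetric $f\in\LC$ in some weak neighborhood of $\varphi$.
\item[(c)] There is $K$ such that $F_{\Sm_qf}$ is concave for every $f\in\LC$ having the Gaussian moments through order $2K$.
\item[(d)] There is $C$ such that $D_{\Sm_qf}(1/2)\le C\,D_{\Sm_qf}(t)$ for all $f\in\LC$ and $0\le t\le1$.
\end{enumerate}
The neighborhood, $K$, and $C$ can be chosen independently of $q\le4/7$.
\end{corollary}
\begin{proof}
For $q>4/7$, Theorem~\ref{thm:midpoint} contradicts (b) and (c). Along the same sequence, $D_{\Sm_qf_n}(t)/D_{\Sm_qf_n}(1/2)\to0$ for a suitable fixed $t$ \cite[Section 7]{Luo}, which contradicts (d).

Suppose $q\le4/7$. Then (b) follows from Theorem~\ref{thm:main}. So does (c), because densities matching more and more Gaussian moments converge weakly to $\varphi$.

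For (d) we may take $q=4/7$, as in Section~\ref{sec:truncation}. If $\int|f-\varphi|\le\delta$, the inequality holds with $C=1$. For every $f$, comparison with the entropy of the noise gives $D_{\Sm_qf}(1/2)\le\frac12\log\frac73$. It remains to exclude a sequence with $\int|f_i-\varphi|>\delta$ and $D_{\Sm_qf_i}(t_i)\to0$. Along a subsequence, $t_i$ converges and $f_i$ converges weakly. By Pinsker's inequality, the limiting smoothed weighted sum is standard Gaussian. Cram\'er's decomposition theorem then shows that the weak limit of $f_i$ is $\varphi$. Hence $f_i\to\varphi$ in $L^1$ along the subsequence, a contradiction.
\end{proof}

\begin{corollary}\label{cor:small}
There is $q_0>0$ such that both conclusions of Theorem~\ref{thm:main} hold for all $f\in\LC\setminus\{\varphi\}$ and $0<q\le q_0$.
\end{corollary}
\begin{proof}
The relative entropy of $\Sm_{7q/4}f$ with respect to $\varphi$ is at most $-\frac12\log(1-7q/4)$. For small $q$, Pinsker's inequality lets us apply Theorem~\ref{thm:main} to this density with signal fraction $4/7$.
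\end{proof}

\section{Conclusions and a further question}
Near the Gaussian, the two kinds of counterexample now have exact ranges. Failure of the optimality of equal weights occurs precisely for $q>4/7$, with or without symmetry. For $q\le4/7$, a failure of concavity requires a nonzero third moment and does not move the maximum.

We have not computed $\delta$ or $q_0$, and we have not determined the full set of signal fractions sought in \cite[Problem 10.1]{Luo}. What remains is the following.

\begin{problem}
Is $F_{\Sm_{4/7}f}$ concave for every symmetric $f\in\LC$?
\end{problem}
A positive answer would identify that set as $(0,4/7]$. By Corollary~\ref{cor:equivalence}, a counterexample would have to stay a fixed distance from the Gaussian and differ from it in a moment of bounded order.

\end{document}
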